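# The Capacity of the Deletion Channel with Large Alphabet, up to a Polynomially Small Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deletion channel drops each symbol with probability $d$ and does not mark the loss. We give a single-letter formula for its capacity over an alphabet of size $q$. The error of the formula is $O(q^{-1/15}\log q)$ per received symbol, uniformly in $d$. The converse uses the duality bound with a graph-based test distribution and reduces to a Bellman inequality with one step per letter. A run-length input matches it. As $d\to1$, the formula becomes a maximum over one real parameter, and the capacity per received symbol is $\ln q-\ln\ln q-2+\ln2+o(1)$ nats for large $q$. We deduce that the capacity is not convex in $d$ for any sufficiently large alphabet, so Dalai's convexity conjecture for the binary channel does not extend to large alphabets. We also give an explicit upper bound for every alphabet size.

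## I. Introduction

The duality bound reduces a capacity converse to the choice of one distribution on the channel outputs. Aharoni, Sabag and Permuter [1] used it to find the feedback capacity of the Ising channel for alphabets of size up to 8. They recorded the structure of a conjectured optimal input in a *Q-graph* [2] and placed a test distribution on that graph [3]. A Bellman equation then certified the upper bound, and an input reproducing the test distribution proved it tight.

We apply this method to the deletion channel without feedback, whose capacity $C_q(d)$ has been open since the work of Dobrushin [4]; see [5] for a survey. Its large-alphabet version models packet loss. It was studied by Diggavi and Grossglauser [6], whose bounds imply
$$(1-d)\ln q-h(d)\le C_q(d)\le(1-d)\ln q. \tag{1}$$
Further non-binary bounds appear in [7], [8]. Rahmati and Duman [9] proved that $C_q(d)\le C_2(d)+(1-d)\ln(q/2)$ for even $q$. To our knowledge, earlier results do not determine $C_q(d)/(1-d)$ even to within an additive constant that is uniform in $q$ and $d$.

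In this paper, $C_q(d)/(1-d)$ is determined to within $O(q^{-1/15}\log q)$ for all $d$ at once. The main difficulty is to show that interleaving different letters does not help the encoder. We prove that interleaving makes the order of the received letters random, and that this entropy pays for what interleaving could gain. The structure is guessed analytically, so the learning step of [1] is not needed.

Several ingredients have precedents. Run-length inputs and repetition were used by Drinea and Mitzenmacher [10], [11], and run-length converses by Diggavi, Mitzenmacher and Pfister [12]. Revealing block boundaries is used in [13]. Cheraghchi [14] applied duality to deletion channels, and graph-based duality without feedback is developed in [15]. For $q=2$, Soysal [16] recently obtained a converse from a certified potential inequality, and Papailiopoulos [17] located the capacity to within $0.01$ bit. We do not improve the binary bounds.

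Section II sets up the problem, and Section III states the results. Section IV turns the duality bound into a decision process. Section V proves the capacity formula, and Section VI concludes. Technical estimates are in the appendices.

## II. Preliminaries

This section fixes the notation, defines the channel, and states the duality bound in the form that we use.

### A. Notation

Information is measured in nats unless bits are specified. The binary entropy function is $h(\cdot)$, and $|y|$ is the length of a word $y$. A *run* is a maximal block of equal letters. Throughout, $q\ge2$, $0<d<1$, and
$$p=1-d,\qquad \Lambda=\ln q,\qquad \Lambda'=\Lambda+\ln4.$$
For an integer $\ell\ge1$, we write $K_\ell\sim\mathrm{Bin}(\ell,p)$ and $u_\ell=\mathbb P(K_\ell\ge1)=1-d^\ell$.

### B. Deletion Channel

The input is a word in $\mathcal X^n$, where $|\mathcal X|=q$. Each position survives independently with probability $p$. The output $Y$ lists the surviving symbols in order. Its length $N\sim\mathrm{Bin}(n,p)$ is independent of the input. Let $I_n=\max_{P_{X^n}}I(X^n;Y)$.

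**Theorem 1** ([4]). *The capacity of the deletion channel is $C_q(d)=\lim_{n\to\infty}I_n/n$.*

Revealing where the output of one block ends cannot decrease mutual information. Hence $I_n$ is subadditive, and $C_q(d)\le I_n/n$ for every $n$.

### C. Q-graph

A Q-graph is a directed graph with a start node, in which the edges leaving each node have distinct labels. Here the labels are either output symbols or output runs, so an output word traces a unique path. Given nonnegative edge weights, let $W(y)$ be the product of the weights along the path of $y$.

**Lemma 1** (Duality bound). *Suppose that $\sum_{|y|=k}W(y)\le Z(k)$ for every $k$. Then, for every $n$,*
$$nC_q(d)\le H(N)+\mathbb E\ln Z(N)+\max_{x\in\mathcal X^n}\big\{\mathbb E[-\ln W(Y)]-H(Y)\big\},\tag{2}$$
*where $Y$ is the output for the fixed input $x$.*

*Proof.* The test measure $T(y)=\mathbb P(N=|y|)W(y)/Z(|y|)$ has mass at most one. Therefore,
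$$I(X^n;Y)=\mathbb E\,D(P_{Y|X^n}\|T)-D(P_Y\|T)\le\max_xD(P_{Y|x}\|T).$$
The last expression is the right side of (2). ∎

## III. Main Results

We first state the capacity formula and the input that matches it. We then give an upper bound for every alphabet size and the explicit asymptotics.

### A. Capacity Formula

Let $P$ be a finitely supported distribution on the positive integers. Let $L\sim P$, let $K\sim\mathrm{Bin}(L,p)$ given $L$, and let $u=\mathbb P(K\ge1)$. Define
$$F(P)=u\ln q-h(u)+I(L;K),\qquad R_q(d)=\sup_P\frac{F(P)}{\mathbb E L}.\tag{3}$$

**Theorem 2** (Capacity). *For every $q\ge2$ and $0<d<1$,*
$$\big|C_q(d)-R_q(d)\big|\le6\,(1-d)\,q^{-1/15}\ln q.$$
*For $q\ge2^{37}$, the factor $6$ can be omitted.*

For example, with 512-bit symbols the error is below $3\cdot10^{-8}$ bit per received symbol, whatever the value of $d$. Theorem 2 is proved in Section V-B. Its lower bound comes from the following input.

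> **Algorithm 1: Run-length input**
>
> 1. Draw letters $A_1,\dots,A_m$ independently and uniformly from $\mathcal X$.
> 2. Independently, draw lengths $L_1,\dots,L_m$ i.i.d. from $P$.
> 3. For $i=1,\dots,m$, transmit $L_i$ copies of $A_i$.

**Theorem 3** (Achievable rate). *For every $q$ and $d$, the inputs of Algorithm 1 give*
$$C_q(d)\ge R_q(d)-(1-d)\,h(1/q).$$

### B. Explicit Bounds

The next bound is useful for small and moderate alphabets. It is proved in Section IV-A.

**Theorem 4** (Upper bound for every alphabet). *For every $q$ and $d$,*
$$C_q(d)\le(1-d)\max_{\pi\in[0,1]}\Big\{h(\pi)+\pi\ln(q-1)+\ln\Big(1-\frac{2d\pi}{1+d}\Big)\Big\}.$$

As $d\to1$, Theorem 4 gives at most $0.88$ bit per received symbol for $q=4$, and at most $4.82$ bits for $q=256$. The bound of [9] is at least $1$ and $7$ bits in these cases, whichever binary bound is inserted into it. For $q=256$, Theorem 3 gives at least $4.32$ bits.

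To describe large alphabets, define
$$G(\beta)=\max_{\ell\in\{1,2,\dots\}}\Big\{\ln\ell-\frac{(\ell-1)\beta}{2}\Big\},\qquad c_q=\sup_{\lambda>0}\frac{(1-e^{-\lambda})\ln q-h(e^{-\lambda})}{\lambda}.$$

**Theorem 5** (Asymptotic performance).

*(a) As $q\to\infty$, uniformly in $d$,*
$$C_q(d)=p\ln q-h(p)+p\,G(p\ln q)+O\Big(p\,\frac{\ln\ln q}{\ln q}\Big).$$

*(b) For $q\ge2^{37}$,*
$$c_q-h(1/q)\le\liminf_{d\to1}\frac{C_q(d)}{1-d}\le\limsup_{d\to1}\frac{C_q(d)}{1-d}\le c_q+q^{-1/15}\ln q.$$
*Moreover, $c_q=\ln q-\ln\ln q-2+\ln2+o(1)$ as $q\to\infty$.*

Table I summarizes part (a). In particular, the lower bound in (1) is tight up to $o(p)$ when $p\log_2q\ge2$. Below this threshold, it pays to repeat every letter.

**Table I. The regimes of Theorem 5(a)**

| Range of $\beta=p\ln q$ | Run length | $G(\beta)$ |
|---|---|---|
| $\beta\ge2\ln2$ | $1$ | $0$ |
| $2\ln\frac{\ell+1}{\ell}\le\beta\le2\ln\frac{\ell}{\ell-1}$ | $\ell\ge2$ | $\ln\ell-(\ell-1)\beta/2$ |
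| $\beta\to0$ | $\sim2/\beta$ | $\ln(2/\beta)-1+o(1)$ |

Dalai [18] conjectured that $C_2(d)$ is convex in $d$. The corresponding statement for large alphabets is false.

**Corollary 1** (Non-convexity). *For every sufficiently large $q$, the function $d\mapsto C_q(d)$ is not convex.*

Theorem 5 and Corollary 1 are proved in Appendix C.

## IV. Formulating the Duality Bound as a Decision Process

To use (2), we need a lower bound on $H(Y)$ that splits into steps. This section gives two such bounds. The first has one step per input position and yields Theorem 4. The second has one step per letter and is used for Theorem 2. The input $x\in\mathcal X^n$ is fixed throughout.

### A. One Step per Position

*Proof of Theorem 4.* Let $\alpha=2d/(1+d)<1$. The maximizer $\pi^*$ in the theorem lies in $(0,1)$, so it satisfies
$$b:=\ln\frac{(q-1)(1-\pi^*)}{\pi^*}=\frac{\alpha}{1-\alpha\pi^*}>0.\tag{4}$$
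Take the Q-graph that remembers the last output symbol. The first symbol has weight $1/q$. After that, a repeated symbol has weight $1-\pi^*$, and every other symbol has weight $\pi^*/(q-1)$. Thus we may take $Z\equiv1$. Put $b_0=-\ln(1-\pi^*)$.

Let $g_t$ be the law of the first surviving symbol after position $t$, with the value $\perp$ if there is none. Writing $e_a$ for the point mass at $a$, we have
$$g_{t-1}=p\,e_{x_t}+d\,g_t.$$
Extend $Y$ by the symbols $\perp$, and let $\tau_i$ be the position of the $i$th survivor, or $\infty$ if there is none. Since conditioning reduces entropy,
$$H(Y)\ge\sum_{i\ge1}H(Y_{i+1}|Y^i,\tau_i)=p\sum_{t=1}^nH(g_t).$$
The expected number of letter changes in $Y$ is at most $p\sum_t(1-g_t(x_t))$. Hence,
$$\mathbb E[-\ln W(Y)]-H(Y)\le\Lambda+\sum_{t=1}^nr(g_t,x_t),\qquad r(g,a)=p\big[b_0+b(1-g(a))-H(g)\big].$$

This is a decision process that reads $x$ from right to left. Its state is $g$, its action is $a$, and its next state is $g'=pe_a+dg$. Take the value function $V(g)=b\|g\|_2^2/(2d)$, and define $\pi$ by $\|g\|_2^2=1-\alpha\pi$. Using $\|g'\|_2^2=p^2+2pd\,g(a)+d^2\|g\|_2^2$ and $H(g)\ge-\ln\|g\|_2^2$, we get
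$$r(g,a)+V(g')-V(g)=p\big[b_0+b\pi-H(g)\big]\le p\big[b_0+b\pi+\ln(1-\alpha\pi)\big].$$
The right side is concave in $\pi$, and by (4) it is maximal at $\pi^*$. Its value there is the claimed bound, because $b_0+b\pi^*=h(\pi^*)+\pi^*\ln(q-1)$.

Sum this Bellman inequality over $t$. Since $V$ is bounded and $H(N)\le\ln(n+1)$, dividing (2) by $n$ and letting $n\to\infty$ proves the theorem. ∎

### B. One Step per Letter

For a letter $a$ that occurs in $x$, let $\mathcal I_a$ be its set of positions and let $\ell_a=|\mathcal I_a|$. Let $S_a\subseteq\mathcal I_a$ be the set of surviving positions, and let $K_a=|S_a|\sim\mathrm{Bin}(\ell_a,p)$. The sets $S_a$ are independent.

Two positions of $\mathcal I_a$ are *separated* if a surviving position of another letter lies between them. Define
$$\sigma_a=\frac1{\ell_a^2}\sum_{i,j\in\mathcal I_a}\mathbb P(i\text{ and }j\text{ are separated}).$$
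This measures how much $a$ is interleaved with other letters. It vanishes when $a$ occupies a single run of $x$.

**Lemma 2** (Entropy of interleaving). *For every input $x$,*
$$H(Y)\ge\sum_a\Big[H(K_a)+\tfrac12\,\mathbb P(K_a=1)\,\sigma_a\Big].$$

*Proof.* Fix a linear order on the letters. Let $S_{<a}$ be the collection of sets $S_{a'}$ with $a'$ earlier than $a$. Since $Y$ is a function of all the sets $S_a$,
$$H(Y)=\sum_aI(S_a;Y|S_{<a}).$$
Let $Y_{\le a}$ be the word obtained from $Y$ by removing all letters later than $a$. It is a function of $Y$, it is also a function of $(S_{<a},S_a)$, and it determines $K_a$. Therefore,
$$I(S_a;Y|S_{<a})\ge H(Y_{\le a}|S_{<a})\ge H(K_a)+\mathbb P(K_a=1)\,H(Y_{\le a}|S_{<a},K_a=1).$$

Given $S_{<a}$ and $K_a=1$, the survivor of $a$ is uniform on $\mathcal I_a$. Two choices of this survivor give different words $Y_{\le a}$ exactly when a survivor of an earlier letter lies between them. The entropy of a random variable is at least the probability that two independent copies of it differ. Thus,
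$$H(Y_{\le a}|S_{<a},K_a=1)\ge\frac1{\ell_a^2}\sum_{i,j\in\mathcal I_a}\mathbb P(\text{a survivor of an earlier letter lies between }i\text{ and }j).$$

Now average over a uniformly random order, independent of the deletions. If $i$ and $j$ are separated, the letter of the leftmost separating survivor precedes $a$ with probability $1/2$. The last right side therefore has average at least $\sigma_a/2$. ∎

## V. The Deletion Channel with Large Alphabet

We first convert the structure of Algorithm 1 into a test distribution. We then prove the upper and lower bounds. Set
$$M=q^{1/15}/e,\qquad n=\lceil M/p\rceil,\qquad\theta=M^{-2},\qquad\gamma=\ln(2M^2).$$
Until the proof of Theorem 2, assume that $M\ge2$. Then $\Lambda=15\ln M+15>25$.

### A. Converting the Run-Length Structure into a Test Distribution

*1) The Bellman inequality.* For a distribution $\nu$ on the positive integers, define the reward
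$$r_\nu(\ell)=u_\ell\Lambda+\sum_{k\ge1}\mathbb P(K_\ell=k)\ln\frac1{\nu(k)}-H(K_\ell).$$
In the setting of (3), let $\nu_P$ be the law of $K$ given $K\ge1$. Since $H(K)=h(u)+uH(\nu_P)$,
$$F(P)=u\Lambda+uH(\nu_P)-H(K|L),\qquad\mathbb E\,r_\nu(L)=F(P)+u\,D(\nu_P\|\nu).\tag{5}$$
Consider a one-state decision process in which the action $\ell$ earns $r_\nu(\ell)$ and lasts $\ell$ channel uses. Its Bellman inequality for the average reward $\rho$ is
$$r_\nu(\ell)\le\rho\,\ell,\qquad1\le\ell\le n.\tag{6}$$

**Lemma 3.** *There is a distribution $\nu$ with $\nu(1)\ge1/2$ that satisfies (6) with $\rho=R_q(d)$.*

The proof is in Appendix A. It takes $\nu=\nu_P$ for an optimal $P$ on $\{1,\dots,n\}$. This agreement between the test distribution and the output law plays the role of BCJR invariance in [1].

*2) The Q-graph.* Fix any pair $(\nu,\rho)$ that satisfies (6) with $\nu(1)\ge1/2$. A general input can return to an earlier letter, and the graph should not reward that letter as though it were new. We therefore let a node be the set $\mathcal A\subseteq\mathcal X$ of letters seen so far, starting from $\emptyset$. A run of $k$ copies of $a$ leads from $\mathcal A$ to $\mathcal A\cup\{a\}$ and has weight
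$$W(a,k|\mathcal A)=\begin{cases}\big(\nu(k)+\theta^{k-1}\mathbf 1\{k\ge2\}\big)/q,&a\notin\mathcal A,\\ \theta^k,&a\in\mathcal A.\end{cases}\tag{7}$$

The total weight leaving $\mathcal A$ is at most $1+(1+|\mathcal A|)\theta/(1-\theta)$. The path of a word of length $k$ has at most $k$ edges, each leaving a node with $|\mathcal A|\le k-1$. At these nodes, dividing the weights by $1+k\theta/(1-\theta)$ makes them substochastic. The paths of the words of length $k$ form a prefix-free family. Hence Lemma 1 applies with
$$Z(k)=\Big(1+\frac{k}{M^2-1}\Big)^k.\tag{8}$$

### B. Bounds on the Deletion Channel

*1) Upper bound.* Fix $x\in\mathcal X^n$. Let $w_a$ be the sum of $-\ln W(a,k|\mathcal A)$ over the runs of the letter $a$ in $Y$, so that $-\ln W(Y)=\sum_aw_a$. By Lemma 2,
$$\mathbb E[-\ln W(Y)]-H(Y)\le\sum_a\Delta_a,\qquad\Delta_a=\mathbb E\,w_a-H(K_a)-\tfrac12\mathbb P(K_a=1)\sigma_a.\tag{9}$$
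The next lemma extends (6) to every placement of a letter in $x$.

**Lemma 4.** *Every letter $a$ of $x$ satisfies $\Delta_a\le\rho\,\ell_a$.*

*Proof.* Write $\ell=\ell_a$, $K=K_a$, $\lambda=\ell p$ and $\kappa=-\ln\nu(1)\in[0,\ln2]$. Let $B$ be the number of unordered separated pairs within $S_a$. Separation depends only on the other letters, so $\mathbb EB=\lambda^2\sigma_a/2$.

If $K=0$, then $w_a=0$. Otherwise, (7) gives three cases.

- If $K=1$, then $w_a=\Lambda+\kappa$.
- If $K\ge2$ and $a$ forms one run of $Y$, then $w_a\le\Lambda+\min\{-\ln\nu(K),\ \gamma(K-1)\}$.
- If $a$ forms several runs of $Y$, then $w_a\le\Lambda+\kappa+(K-1)\ln(1/\theta)\le\Lambda+\gamma(K-1)$. In this case, if the first run has length $k$, then $B\ge k(K-k)\ge K-1$.

Consequently, both of the following inequalities always hold:
$$w_a\le\mathbf 1\{K\ge1\}\big(\Lambda-\ln\nu(K)\big)+\gamma B,\tag{10}$$
$$w_a\le\mathbf 1\{K\ge1\}\Lambda+\mathbf 1\{K=1\}\kappa+\gamma(K-1)^+.\tag{11}$$
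Since $\mathbb P(K=1)=\lambda d^{\ell-1}$, inequality (10) gives
$$\Delta_a\le r_\nu(\ell)+\tfrac12\lambda\sigma_a\big(\gamma\lambda-d^{\ell-1}\big).$$
If $\ell=1$, then $\sigma_a=0$. If $\gamma\lambda\le d^{\ell-1}$, the last term is nonpositive. In both cases, (6) proves the claim.

It remains to treat $\ell\ge2$ with $\gamma\lambda>d^{\ell-1}$. Appendix B shows from (11) that such a letter earns no more per channel use than some action $j\le\ell$ in (6). ∎

**Lemma 5.** *If $\nu(1)\ge1/2$ and (6) holds, then $C_q(d)\le\rho+p\,q^{-1/15}\Lambda$.*

*Proof.* By (9) and Lemma 4, the maximum in (2) is at most $\rho n$. Let $\mu=np\in[M,M+1]$. The geometric law maximizes entropy for a given mean, so $H(N)\le1+\ln(1+\mu)$. By (8),
$$\mathbb E\ln Z(N)\le\frac{\mathbb EN^2}{M^2-1}\le\frac{\mu(\mu+1)}{M^2-1}.$$
For $M\ge2$, we have $1+\mu\le2M$ and $(M+2)/(M^2-1)\le3/M$. Therefore,
$$\frac{H(N)+\mathbb E\ln Z(N)}{\mu}\le\frac{4+\ln(2M)}{M}\le e\,q^{-1/15}\Big(3.7+\frac{\Lambda}{15}\Big)\le q^{-1/15}\Lambda,$$
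where the last step uses $\Lambda>25$. Dividing (2) by $n=\mu/p$ proves the lemma. ∎

*Proof of Theorem 2.* If $M\ge2$, which holds for $q\ge2^{37}$, Lemmas 3 and 5 give
$$C_q(d)-R_q(d)\le p\,q^{-1/15}\Lambda.$$
If $M<2$, then $6q^{-1/15}>1$. The upper bound then follows from $C_q(d)\le p\Lambda$ and $R_q(d)\ge0$, the latter obtained by taking $L\equiv\ell\to\infty$. The lower bound follows from Theorem 3, since $h(1/q)\le(1+\Lambda)/q$. ∎

*2) Achievable rate.* This part holds for every $q\ge2$.

*Proof of Theorem 3.* Let $X$ be the word produced by Algorithm 1, and let $Y$ be its output. The length $|X|$ is at least $m$ and takes $O(m)$ values. By Theorem 1,
$$I(X;Y)\le H(|X|)+\mathbb E\,I_{|X|}=m\,C_q(d)\,\mathbb EL+o(m).\tag{12}$$

Let $J_i$ be the number of surviving copies of $A_i$. Since $Y$ is a function of $(A^m,J^m)$,
$$H(Y|X)=H(Y|A^m,L^m)\le mH(K|L).$$
Let $U$ be the list of the pairs $(A_i,J_i)$ with $J_i\ge1$. Its expected length is $mu$. Given its length, its entries are i.i.d., each consisting of a uniform letter and an independent length with law $\nu_P$. Hence $H(U)\ge mu\,(\Lambda+H(\nu_P))$.

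Mark each symbol of $Y$ that starts an entry of $U$ having the same letter as the preceding entry. Then $Y$ and the marks determine $U$. The expected number of marks is at most $mu/q\le\mathbb E|Y|/q$. Bounding the entropy of the marks by their cross-entropy with respect to i.i.d. Bernoulli$(1/q)$ bits gives
$$H(U|Y)\le h(1/q)\,\mathbb E|Y|=mp\,h(1/q)\,\mathbb EL.$$
By (5), it follows that
$$I(X;Y)=H(U)-H(U|Y)-H(Y|X)\ge m\big[F(P)-p\,h(1/q)\,\mathbb EL\big].$$
Compare this with (12), let $m\to\infty$, and take the supremum over $P$. ∎

## VI. Discussion and Conclusions

A graph-based test distribution and a Bellman inequality determine the capacity of the large-alphabet deletion channel, uniformly in $d$ and up to a polynomially small error. To this accuracy, it suffices to use independent letters with independent repetition counts.

As with the Ising channel in [1], the structure of the solution depends on the alphabet size. Here the controlling parameter is $(1-d)\ln q$. The best repetition count passes through all positive integers as this parameter decreases, and convexity already fails in the range where each letter is sent twice.

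The formula is not exact for fixed $q$. Indeed, $\liminf_{d\to0}R_q(d)\ge\sup_P(\Lambda+H(L))/\mathbb EL=\ln(q+1)$, while $C_q(d)\le\ln q$. The exponent $1/15$, which we did not optimize, therefore cannot be replaced by a number larger than $1$. The exact capacity for a fixed alphabet remains open, as does Dalai's conjecture for $q=2$.

## Appendix A. Solution of the Bellman Inequality

For an integer $\ell\ge1$, write $\lambda=\ell p$, $v=(\ell-1)p$ and $\delta_\ell=1-u_\ell/\lambda$.

**Lemma 6.** *For every $\ell\ge1$,*
$$\frac{v}{2(1+v)}\le\delta_\ell\le\frac v2,\qquad0\le\frac{H(K_\ell)}{\lambda}-\frac{h(p)}p+\ln\ell\le v\ln2.\tag{13}$$
*Consequently,*
$$\frac{u_\ell\Lambda-H(K_\ell)}{\lambda}\ge\Lambda-\frac{h(p)}p+\ln\ell-\frac{v\Lambda'}2.\tag{14}$$

*Proof.* We have $\delta_\ell=\frac1\ell\sum_{j=0}^{\ell-1}(1-d^j)$. The upper bound on $\delta_\ell$ follows from $1-d^j\le jp$. Concavity of $j\mapsto1-d^j$ gives $\delta_\ell\ge(1-d^{\ell-1})/2$, and $d^{\ell-1}\le e^{-v}\le1/(1+v)$ gives the lower bound.

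Next, $H(K_\ell)=\ell h(p)-\mathbb E\ln\binom{\ell}{K_\ell}$. The entropy bounds follow from
$$(\ell/k)^k\le\binom\ell k\le\ell^k,\qquad k\ln k\le k(k-1)\ln2,\qquad\mathbb E[K_\ell(K_\ell-1)]=\lambda v.$$
The two upper bounds in (13) give (14). ∎

*Proof of Lemma 3.* The first step is the usual optimality argument for capacity per unit cost; compare [19]. Let $P^*$ maximize the continuous function $F(P)/\mathbb EL$ over distributions on $\{1,\dots,n\}$. Call the maximum $\rho_n\le R_q(d)$, and put $\nu=\nu_{P^*}$.

Fix $\ell\le n$ and $0<t<1$. Let $P_t=(1-t)P^*+te_\ell$ and $\nu_t=\nu_{P_t}$. By (5),
$$0\ge F(P_t)-\rho_n\mathbb E_{P_t}L=(1-t)\,\mathbb E_{P^*}[r_{\nu_t}(L)-\rho_nL]+t\,[r_{\nu_t}(\ell)-\rho_n\ell].$$
Again by (5), the first expectation on the right is at least $F(P^*)-\rho_n\mathbb E_{P^*}L=0$. Hence $r_{\nu_t}(\ell)\le\rho_n\ell$. Letting $t\to0$ proves (6).

It remains to bound $\nu(1)$. Take $L\equiv\ell=\lceil2/(p\Lambda')\rceil\le n$. Using $h(u_\ell)\le H(K_\ell)$, inequality (14) and $h(p)/p\le1-\ln p$, we get
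$$\rho_n/p\ge\Lambda-2-\ln(\Lambda'/2).$$
Let $\bar\nu$ be the mean of $\nu$, so that $u\bar\nu=p\,\mathbb EL$ under $P^*$. Comparison with the law $2^{-k}$ gives $H(\nu)\le\bar\nu\ln2$. Then (5) gives
$$\rho_n/p\le\Lambda/\bar\nu+\ln2.$$
Thus $\Lambda/\bar\nu\ge\Lambda-2-\ln\Lambda'\ge2\Lambda/3$, since $\Lambda>25$. Finally, $\nu(1)\ge2-\bar\nu\ge1/2$. ∎

## Appendix B. Upper Bound for Frequent Letters

*End of the proof of Lemma 4.* Assume that $\ell\ge2$ and $\gamma\lambda>d^{\ell-1}$. We have $\mathbb E(K-1)^+=\lambda\delta_\ell$ and $\Lambda>\gamma$. Hence (9), (11) and (13) give
$$\frac{\Delta_a}{\lambda}\le\Lambda+\kappa d^{\ell-1}-\frac{h(p)}p+\ln\ell-\frac{(\Lambda-\gamma)v}{2(1+v)}.$$
For every $j\in\{1,\dots,\ell\}$, inequalities (6) and (14), together with $d^{j-1}\ge d^{\ell-1}$, give
$$\frac\rho p\ge\frac{r_\nu(j)}{jp}\ge\Lambda+\kappa d^{\ell-1}-\frac{h(p)}p+\ln j-\frac{(j-1)p\Lambda'}2.$$
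It therefore suffices to find $j\in\{1,\dots,\ell\}$ such that
$$\ln\frac\ell j+\frac{(j-1)p\Lambda'}2\le\frac{(\Lambda-\gamma)v}{2(1+v)}.\tag{15}$$

Let $s=3(1+v)$ and $\xi=1+(\ell-1)/s\in[1,\ell]$. Round $\xi$ randomly to an adjacent integer $j$, so that $\mathbb Ej=\xi$. The logarithm exceeds its chord on $[1,2]$ by at most $\ln2-1-\ln\ln2<0.06$. On $[k,k+1]$ with $k\ge2$, the excess is at most $1/(8k^2)<0.06$. Thus $\mathbb E\ln j\ge\ln\xi-0.06$.

The weighted AM–GM inequality gives
$$\frac\xi\ell=\frac1\ell+\Big(1-\frac1\ell\Big)\frac1s\ge s^{-(1-1/\ell)}.$$
Since $1-1/\ell=v/\lambda\ge1/2$, the left side of (15) has expectation at most
$$\frac v\lambda(\ln s+0.12)+\frac{v\Lambda'}{6(1+v)}.$$
Multiply by $(1+v)/v$ and use $\ln3+0.12<1.22$. It is then enough to show that
$$\frac{1+v}{\lambda}\big(1.22+\ln(1+v)\big)\le\frac{\Lambda-\gamma}2-\frac{\Lambda'}6.\tag{16}$$

By assumption, $\gamma\lambda>d^{\ell-1}\ge1-v$. Since $v\le\lambda$, this gives
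$$\frac{1+v}{\lambda}<\gamma+2<2\ln M+2.70.$$
Also, $v\le(n-1)p<M$, so $1+v\le3M/2$ and
$$\frac{1+v}{\lambda}\ln(1+v)\le\frac{1+v}{v}\ln(1+v)\le1+\ln(1+v)<\ln M+1.41.$$
The left side of (16) is thus at most $3.44\ln M+4.71$. Since $\Lambda=15\ln M+15$, the right side is at least $4\ln M+4.42$. The difference is at least $0.56\ln2-0.29>0$, which proves (16). ∎

## Appendix C. Asymptotic Performance

*Proof of Theorem 5(a).* By Theorem 2, it suffices to prove the expansion for $R_q(d)$. A maximizer $\ell$ in $G(\beta)$ satisfies $(\ell-1)\beta/2\le1$, as comparison with $\ell-1$ shows. Hence,
$$0\le G(\beta)-G(\beta')\le\beta'/\beta-1\qquad\text{for }0<\beta\le\beta'.\tag{17}$$
Put $E=\Lambda-h(p)/p+G(p\Lambda)$. Taking $\ell=\lceil2/(p\Lambda)\rceil$ shows that $E\ge\Lambda-2-\ln(\Lambda/2)$.

For the lower bound, constant run lengths together with (14) and (17) give
$$R_q(d)/p\ge\Lambda-h(p)/p+G(p\Lambda')\ge E-(\ln4)/\Lambda.$$

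For the upper bound, take $\nu(k)=(1-1/\Lambda)\Lambda^{-(k-1)}$. By (5), $R_q(d)\le\sup_\ell r_\nu(\ell)/\ell$. For large $q$,
$$\frac{r_\nu(\ell)}\lambda\le\Lambda+\frac2\Lambda-(\Lambda-\ln\Lambda)\delta_\ell-\frac{H(K_\ell)}\lambda.$$
Let $v_0=6(\ln\Lambda)/\Lambda$, and apply (13) in two cases.

- If $v>v_0$, the right side is at most $\Lambda+2/\Lambda-2\ln\Lambda\le E$ for large $q$.
- If $v\le v_0$, it is at most $\Lambda+2/\Lambda-h(p)/p+G(p\Lambda'')$, where $\Lambda''=(\Lambda-\ln\Lambda)/(1+v_0)$. By (17), this is $E+O((\ln\Lambda)/\Lambda)$.

All constants are independent of $p$. ∎

*Proof of Theorem 5(b).* For the lower bound, apply Theorem 3 with $L\equiv\lceil\lambda/p\rceil$, let $p\to0$, and optimize over $\lambda$.

For the upper bound, define
$$\varphi(\lambda)=\frac{1-(1+\lambda)e^{-\lambda}}\lambda=\int_0^1\lambda t\,e^{-\lambda t}\,dt.$$
This function is increasing on $(0,1]$ and is at most $\lambda/2$. The product $(\Lambda+\ln(e^\lambda-1))\varphi(\lambda)$ is below $1$ at $\lambda=1/\Lambda$ and above $1$ at $\lambda=1$. Choose $\lambda_*\in(1/\Lambda,1)$ where it equals $1$, and set
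$$\Gamma=\Lambda+\ln(e^{\lambda_*}-1),\qquad\nu(k)=\frac{\lambda_*^k}{k!\,(e^{\lambda_*}-1)}.$$
Then $\Gamma\ge\Lambda-\ln\Lambda$ and $\nu(1)\ge1/(e-1)>1/2$.

Since $k!\binom\ell k\le\ell^k$, we have, with $\lambda=\ell p$,
$$r_\nu(\ell)\le u_\ell\Gamma+\lambda\ln(\ell/\lambda_*)-\ell h(p).$$
Let $\eta=-(\ln d)/p\ge1$. Then $u_\ell=1-e^{-\eta\lambda}\le\eta(1-e^{-\lambda})$ and $h(p)/p=d\eta-\ln p$. As $p\to0$ we have $\eta\to1$, so uniformly in $\ell$,
$$\frac{r_\nu(\ell)}\lambda\le\psi(\lambda)+o(1),\qquad\psi(\lambda)=\Gamma\,\frac{1-e^{-\lambda}}\lambda+\ln\frac\lambda{\lambda_*}-1.$$

Since $\lambda\psi'(\lambda)=1-\Gamma\varphi(\lambda)$, the maximum of $\psi$ on $(0,1]$ is attained at $\lambda_*$. For $1\le\lambda\le M+1$, we use $4(1-e^{-1/4})-(1-e^{-1})>1/4$ to get
$$\psi(1/4)-\psi(\lambda)\ge\frac\Gamma4-\ln(4M+4)\ge\frac{\Lambda-\ln\Lambda}4-\frac\Lambda{15}-0.8>0.$$
Thus $\psi\le\psi(\lambda_*)$ on $(0,M+1]$, which contains $\ell p$ for every $\ell\le n$. Substituting the value of $\Gamma$ gives
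$$\psi(\lambda_*)=\frac{(1-e^{-\lambda_*})\Lambda-h(e^{-\lambda_*})}{\lambda_*}\le c_q.$$
So (6) holds with $\rho=p(c_q+o(1))$, and Lemma 5 gives the upper bound.

Finally, $G(p\Lambda)-h(p)/p\to\ln(2/\Lambda)-2$ as $p\to0$. Comparing the bounds just proved with part (a) gives the expansion of $c_q$. ∎

*Proof of Corollary 1.* Fix $\beta\in[1,4/3]$ and set $p=\beta/\Lambda$. On this interval, $G(\beta)=\ln2-\beta/2$. By Theorem 5(a), as $q\to\infty$,
$$\Lambda\,C_q(1-\beta/\Lambda)-\beta(\Lambda-\ln\Lambda-1)\longrightarrow\Phi(\beta):=\beta\ln(2\beta)-\frac{\beta^2}2.$$
Since $\Phi''(\beta)=1/\beta-1<0$ for $\beta>1$,
$$\Phi(7/6)>\tfrac12\big[\Phi(1)+\Phi(4/3)\big].$$
The subtracted term is linear in $\beta$. Hence, for all sufficiently large $q$, the function $C_q$ violates midpoint convexity at the three points $d=1-\beta/\ln q$ with $\beta\in\{1,7/6,4/3\}$. ∎
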